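# A short proof that frequent hypercyclicity does not pass to the inverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menet proved that some invertible frequently hypercyclic operator on $\ell^1$ has an inverse that is not frequently hypercyclic. We give a short, self-contained proof. The operator is the shift on a weighted $\ell^1$-space of sequences of matrices with equal row sums. In a separate section, a variant of the idea gives examples on Hilbert space, on every $\ell^p$ with $1\le p<\infty$, and on $c_0$.

## 1. Introduction

Scalars are real or complex, and $\mathbb N=\{1,2,\dots\}$. A bounded operator $T$ on a Banach space $X$ is *frequently hypercyclic* if there is $x\in X$ such that $\{t\ge0:T^tx\in U\}$ has positive lower density for every non-empty open set $U$. Bayart and Grivaux [1] asked whether this property passes from an invertible operator to its inverse. Bayart and Ruzsa [3] showed that the inverse always has the weaker property defined by upper density. Menet showed that this weaker property does not itself pass to inverses [8], and then answered the original question.

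**Theorem A** (Menet [9]). *There is an invertible frequently hypercyclic operator on $\ell^1(\mathbb N)$ whose inverse is not frequently hypercyclic.*

To my knowledge, the proof in [9] is the only one available. It uses generalized operators of C-type, depending on four parameter sequences. It requires an invertibility theorem, identities and decay estimates for the powers of the operator, and an inductive analysis of cancellations between blocks.

**What is new.** Section 2 is a complete proof of Theorem A that needs none of these. Instead of perturbing an operator, we restrict a direct sum of bilateral shifts to an invariant subspace. Invertibility is then obvious, and every power of the operator is a translation. Coordinates never interact along an orbit, so there are no cancellations to control. The failure of frequent hypercyclicity for the inverse follows from the pigeonhole principle.

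Section 3, which is not needed for Theorem A, uses the same idea to prove a result that I believe is new.

**Theorem B.** *On $c_0$ and on each $\ell^p$, $1\le p<\infty$, there is an invertible frequently hypercyclic operator, with a dense set of periodic points, whose inverse is not frequently hypercyclic.*

Grivaux and López-Martínez [5, after Theorem 6.5] observed that Menet's examples are not adjoint operators, and asked what happens for adjoint operators. The case $p=2$ of Theorem B settles this.

**Credit.** Two guiding ideas come from [9]: backward orbits are kept away from $0$ during very long intervals, and a visit at time $m$ is prepared in auxiliary coordinates that depend on $m$. Lemma 1 and Step 4 of Section 2 follow the standard proof of the Frequent Hypercyclicity Criterion [1, 2, 4]. Building frequently hypercyclic vectors from periodic pieces, as in Section 3, is in the spirit of [7].

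## 2. Proof of Theorem A

We first recall a standard lemma [2, Lemma 6.19], with a proof.

**Lemma 1.** *Given positive integers $d_k$, there are pairwise disjoint sets $A_k\subset\mathbb N$ of positive lower density such that $\min A_k\ge d_k$, and $|m-m'|\ge d_k+d_{k'}$ whenever $m\in A_k$, $m'\in A_{k'}$ and $m\ne m'$.*

*Proof.* For $q\in\mathbb N$ and an infinite arithmetic progression $R\subset\mathbb N$, put
$$A(R,q)=q\mathbb N\cap\bigcup_{r\in R}\,[4\cdot8^r,\,5\cdot8^r].$$
This set has positive lower density because $R$ has bounded gaps. Let $R_k$ consist of the odd multiples of $2^k$ that are at least $d_k$, and take $A_k=A(R_k,2d_k)$. The $R_k$ are disjoint, and the intervals with indices $r<r'$ are at distance at least $8^{r'}\ge r+r'$. ∎

### The operator

For $j\in\mathbb N$ define a weight on $\mathbb Z$ by
$$
w_j(n)=\begin{cases}2^{-|n|}, & n\le j,\\ 2^{\,n-2j}, & j\le n\le j^2,\\ 2^{\,2j^2-2j-n}, & n\ge j^2.\end{cases}
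$$
Thus $w_j$ is $2^{-|n|}$ with a tall bump to the right of $j$. Consecutive values have ratio $2$ or $1/2$, and
$$
2^{-|n|}\le w_j(n)\le 4^{j^2}2^{-|n|}\ \text{ for all } n,\qquad w_j(n)\ge 8^j\ \text{ for } 5j\le n\le j^2. \tag{1}
$$

Let $Z$ be the Banach space of sequences $x=(x(n))_{n\in\mathbb Z}$ of infinite triangular matrices $x(n)=(x_{ij}(n))_{1\le i\le j}$ such that
$$
\|x\|=\sum_{n\in\mathbb Z}\ \sum_{1\le i\le j}2^{-i}\,w_j(n)\,|x_{ij}(n)|<\infty .
$$
By (1), each row sum $\sum_{j\ge i}x_{ij}(n)$ is a continuous functional on $Z$. Hence
$$
X=\{x\in Z:\ \text{for each } n,\text{ all rows of } x(n)\text{ have the same sum}\}
$$
is a closed subspace. Write $s_x(n)$ for the common row sum of $x(n)$. Our operator is the shift
$$(Tx)(n)=x(n+1).$$
It is invertible on $Z$, with $\|T^{\pm1}\|\le2$, and it maps $X$ onto $X$. We show that $X$ is isomorphic to $\ell^1$, and that on $X$ the operator $T$ is frequently hypercyclic while $T^{-1}$ is not.

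### Step 1. $X$ is isomorphic to $\ell^1$

In row $i$ of $x(n)$, call the entry in column $\max(i,n)$ the *pivot*. Its weight is $2^{-i}2^{-|n|}$, the least in its row. We may prescribe the sums $s_x(n)$ and the non-pivot entries freely: each pivot is then $s_x(n)$ minus the other entries of its row. The weighted $\ell^1$-norm of these free data is
$$
N(x)=\sum_n2^{-|n|}|s_x(n)|+\sum_{\text{non-pivots}}2^{-i}w_j(n)|x_{ij}(n)| .
$$
By (1) and $\sum_i2^{-i}=1$, the first sum is at most $\|x\|$, and the pivots contribute at most $N(x)$ to $\|x\|$. So $\frac12N(x)\le\|x\|\le2N(x)$, and passing to the free data is an isomorphism of $X$ onto a weighted $\ell^1$-space over a countably infinite set.

In particular, the closed subspace $X_0=\{x\in X:s_x\equiv0\}$ is proper.

### Step 2. $T^{-1}$ is not frequently hypercyclic

An orbit that starts in $X_0$ stays there, so it is not dense. Let $x\in X\setminus X_0$, and fix $n$ with $\sigma=|s_x(n)|>0$.

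For every $i$, the sum of row $i$ of $x(n)$ has modulus $\sigma$. So there is $j\ge i$ with $|x_{ij}(n)|\ge2^{-j}\sigma$. By (1),
$$
\|T^{-t}x\|\ \ge\ 2^{-i}\,w_j(n+t)\,|x_{ij}(n)|\ \ge\ 2^j\sigma\qquad\text{whenever }5j\le n+t\le j^2 .
$$
Since $i$ is arbitrary, this holds for arbitrarily large $j$. Thus, for any bounded set $B$, the set $\{t\ge0:T^{-t}x\in B\}$ misses $[5j-n,\,j^2-n]$ for infinitely many $j$. It therefore has lower density $0$.

### Step 3. The bumps can be postponed

**Claim.** *Given $y\in X$ and $\varepsilon>0$, there is a constant $C$ such that for every $m\in\mathbb N$ some $u\in X$ satisfies*
$$
\|u-y\|\le\varepsilon\qquad\text{and}\qquad\|T^tu\|\le C\,2^{-|t|}\quad\text{for all integers } t\ge-m. \tag{2}
$$

Let $a\in Z$ be obtained from $y$ by keeping only the entries with $j\le L$ and $|n|\le L$, where $L$ is so large that $\|y-a\|\le\varepsilon/2$. We restore the row sums using distant columns. Define $b$ by
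$$
b_{i,\,i+L+m}(n)=\sum_{j\ge i}(y-a)_{ij}(n)\qquad(i\ge1,\ |n|\le L),
$$
with all other entries zero. In the columns used by $b$, we have $w_j(n)=2^{-|n|}$ for all $n\le L+m$. So (1) gives $\|b\|\le\|y-a\|$.

Put $u=a+b$. Every row of $u(n)$ has sum $s_y(n)$ if $|n|\le L$, and sum $0$ otherwise. Thus $u\in X$ and $\|u-y\|\le\varepsilon$.

The operator $T^t$ moves entries from position $n$ to position $n-t$. If $|n|\le L$ and $t\ge-m$, then $n-t\le L+m$ and $2^{-|n-t|}\le4^L2^{-|t|}2^{-|n|}$. Hence, using (1) for $a$,
$$
\|T^tb\|\le4^L\,2^{-|t|}\|b\|,\qquad\|T^ta\|\le4^{L^2+L}\,2^{-|t|}\|a\| .
$$
Since $\|a\|+\|b\|\le\|y\|$, the Claim holds with $C=4^{L^2+L}\|y\|$, which does not depend on $m$.

### Step 4. $T$ is frequently hypercyclic

Let $(y_k)_{k\ge1}$ be dense in $X$. The Claim, applied to $y_k$ with $\varepsilon=2^{-k}$, gives a constant $C_k$ and vectors $u_{k,m}$. Choose $d_k\ge k$ with $C_k\sum_{|t|\ge d_k}2^{-|t|}\le2^{-k}$, take the sets $A_k$ of Lemma 1, and put
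$$
x=\sum_{k\ge1}\ \sum_{m\in A_k}T^{-m}u_{k,m}.
$$
The series converges absolutely, by (2) and $\min A_k\ge d_k$.

Let $M\in A_K$. One term of $T^Mx$ is $u_{K,M}$. Every other term is $T^tu_{k,m}$ with $t=M-m\ge-m$ and $|t|\ge d_k+d_K$. So (2) gives
$$
\|T^Mx-y_K\|\le2^{-K}+\sum_{k\ge1}C_k\sum_{|t|\ge d_k+d_K}2^{-|t|}\le2^{-K}+2^{-d_K}\le2^{1-K}.
$$
Every non-empty open set contains the closed ball of radius $2^{1-K}$ about some $y_K$, and $A_K$ has positive lower density. Thus $T$ is frequently hypercyclic on $X$.

Conjugating by the isomorphism of Step 1 proves Theorem A. ∎

**Remark.** Step 2 also shows that every $T$-invariant Borel probability measure on $X$ is carried by $X_0$. Indeed, such a measure is $T^{-1}$-invariant, so by Birkhoff's ergodic theorem almost every point of a ball returns to that ball with positive density under $T^{-1}$. Hence $T$ has no invariant probability measure of full support. On a reflexive space, every frequently hypercyclic operator has one [6].

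## 3. Hilbert space, $\ell^p$ and $c_0$: proof of Theorem B

Infinite row sums are not continuous on $\ell^2$, so we now use constraints with finitely many terms. The letters $X,Z,T$ denote new objects in this section.

Let $E$ stand for $\ell^p$ or $c_0$ over the relevant countable index set. For $l\in\mathbb N$ put $I_l=[l,2^l-l]$ and $J_l=[32^l,64^l]$. Define weights on $\mathbb Z$ by
$$
\rho(n)=2^{-|n|},\qquad u_l(n)=2^l\,4^{-\operatorname{dist}(n,I_l)},\qquad v_l(n)=2^l\,4^{-\operatorname{dist}(n,J_l)} .
$$
Let $Z$ be the space of families $x=(s,(f_l),(g_l))$ of scalar functions on $\mathbb Z$ such that $(\rho s,(u_lf_l),(v_lg_l))\in E$, with the norm given by $E$. This norm is at most the corresponding weighted $\ell^1$-norm.

Let $T$ replace each component $\phi$ by $\phi(\cdot+1)$, so that $\|T^{\pm1}\|\le4$. Write $\Delta_ls(n)=s(n+2^l)-s(n)$, and set
$$
X=\{x\in Z:\ f_l+g_l=\Delta_ls\ \text{ for all } l\}.
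$$
This subspace is closed, and $T$ maps it onto itself.

### Step 1. $X$ is isomorphic to $E$

Let $m_l=\min(u_l,v_l)$. The larger of the distances from $n$ to $I_l$ and to $J_l$ is at least $|n|-2^l$. It is also at least $(32^l-2^l)/2\ge4\cdot2^l$. Adding these two bounds gives
$$
m_l(n)\le2^{\,l-|n|-3\cdot2^l}\le2^{-l}\min\{\rho(n),\rho(n+2^l)\}.
$$
Therefore $\sum_l\|m_l\Delta_ls\|_E\le2\|\rho s\|_E$.

For each $(l,n)$, the *pivot* is whichever of $f_l(n)$, $g_l(n)$ has the smaller weight, say $f_l(n)$ in a tie. It equals $\Delta_ls(n)$ minus the other entry. So $s$ and the non-pivot entries can be prescribed freely, and the weighted norm of the pivots is at most three times that of these data. Deleting the pivots is thus an isomorphism of $X$ onto a weighted copy of $E$.

In particular, the vectors with finitely supported $s$ are dense in $X$, and the functional $x\mapsto s(0)$ is non-zero on $X$.

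### Step 2. $T^{-1}$ is not frequently hypercyclic

Suppose that $x=(s,(f_l),(g_l))\in X$ is frequently hypercyclic for $T^{-1}$. Put $C=\|x\|+1$ and $A=\{t\ge0:\|T^{-t}x\|<C\}$. For $t\in A$,
$$
|f_l(n)|\le2^{-l}C\ \text{ if } n+t\in I_l,\qquad|g_l(n)|\le2^{-l}C\ \text{ if } n+t\in J_l .
$$
Taking $t=0$ bounds $f_l$ on $I_l$. Since $A$ has positive lower density, for all large $l$ it meets both $[2l+1,\,2^l-2l-1]$ and $[32^l+2^l,\,64^l-2^l]$. These times bound $f_l(n)$ for $|n|\le l+1$, and $g_l(n)$ for $|n|\le2^l$. So for all large $l$,
$$
|\Delta_ls(n)|\le2^{1-l}C\qquad(-l-1\le n\le2^l-l). \tag{3}
$$

Let $K_l=[-l,2^l-l]\cap\mathbb Z$. If $n\in K_{l+1}\setminus K_l$, then either $n-2^l\in K_l$, or $n=-l-1$ and $n+2^l\in K_l$. Hence (3) gives
$$\max_{K_{l+1}}|s|\le\max_{K_l}|s|+2^{1-l}C$$
for all large $l$. The sets $K_l$ exhaust $\mathbb Z$, so $s$ is bounded. The non-zero functional of Step 1 is then bounded on the orbit of $x$, which contradicts the density of that orbit.

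### Step 3. Periodic points are dense

Let $P$ be the space of $T$-periodic vectors in $X$ with only finitely many non-zero component functions. Its closure $\overline P$ is invariant under $T^{\pm1}$. Let $\pi_j$ and $\delta$ be the indicator functions of $2^j\mathbb Z$ and $\{0\}$.

Fix $l$. The vector with $f_l=-g_l=\pi_j$ and all other components zero lies in $P$. As $j\to\infty$, it tends to the vector with $f_l=-g_l=\delta$. The translates of these limits span a dense subspace of $X_0=\{x\in X:s=0\}$. So $X_0\subset\overline P$.

Next, $(\pi_j,(\Delta_l\pi_j)_l,0)\in P$, because $\Delta_l\pi_j=0$ for $l\ge j$. Each $\Delta_l\pi_j$ is bounded by $1$ and supported in $2^l\mathbb Z$, and $\sum_{n\in2^l\mathbb Z}u_l(n)\le4\cdot2^{-l}$. By dominated convergence, these vectors tend to $e=(\delta,(\Delta_l\delta)_l,0)$. So $e\in\overline P$.

Any vector of $X$ with finitely supported $s$ is a linear combination of translates of $e$ plus an element of $X_0$. By Step 1, $\overline P=X$.

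### Step 4. Periodic points can be switched on and off

Fix $y=(s,(f_l),(g_l))\in P$ with $T^qy=y$. For each $M\in\mathbb N$ we construct $z\in X$ such that, with implied constants depending only on $y$:

* **(a)** $\|T^tz\|=O(M^{-2/5})$ for $t\ge0$ outside $(M,8M)$;
* **(b)** $\|T^tz-y\|=O(M^{-2/5})$ for $t\in q\mathbb N\cap[4M,5M]$;
* **(c)** $T^tz\to0$ as $t\to+\infty$.

Let $\chi$ equal $1$ on $[3M,6M]$, vanish outside $(2M,7M)$, and be linear on the two intervals in between. Let $\chi y\in Z$ be the componentwise product. The finitely many non-zero components of $y$ are bounded, and their weights are $O(2^{-|n|})$. So $\chi y$ satisfies (a)–(c), even with errors $O(2^{-M})$.

It remains to correct $\chi y$ so that it lies in $X$. Its defect in the $l$-th constraint is $h_l=\Delta_l(\chi s)-\chi\Delta_ls$, that is,
$$
h_l(n)=\big(\chi(n+2^l)-\chi(n)\big)\,s(n+2^l).
$$
This function is finitely supported, vanishes for $n\ge7M$, and is bounded by $2^l\|s\|_\infty/M$.

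Define $c$ by placing $h_l$ in the $f_l$-component if $32^l\le14M$, and in the $g_l$-component otherwise. All other components of $c$ are zero. In the second case, $h_l(\cdot+t)$ is supported in $(-\infty,32^l/2]$ for every $t\ge0$. We have
$$
\sum_nu_l(n)\le4^l,\qquad\sum_{n\le32^l/2}v_l(n)\le2^{\,l+1-32^l}.
$$
Hence, for all $t\ge0$,
$$
\|T^tc\|\le\frac{\|s\|_\infty}{M}\Big(\sum_{32^l\le14M}8^l+\sum_{l\ge1}2^{\,2l+1-32^l}\Big)=O(M^{-2/5}).
$$
The summable majorant used here does not depend on $t$, and $T^tc\to0$ coordinatewise. So $T^tc\to0$ in norm. Thus $z=\chi y+c$ lies in $X$ and satisfies (a)–(c).

### Step 5. $T$ is frequently hypercyclic

Let $(y_k)\subset P$ be dense in $X$, with periods $q_k$. Let $R_k$ be a tail of the progression of odd multiples of $2^k$. For $r\in R_k$, let $z_r$ be the vector of Step 4 for $y=y_k$ and $M=8^r$. Let $\varepsilon_r=O_k(8^{-2r/5})$ be a common bound in (a) and (b). Choose the tails so that $\sum_{r\in R_k}\varepsilon_r\le2^{-k}$.

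By (a) with $t=0$, the series $x=\sum_rz_r$, taken over $r\in\bigcup_kR_k$, converges absolutely.

Fix $k$, and let $t$ belong to the set $A(R_k,q_k)$ from the proof of Lemma 1. Then $t\in[4\cdot8^r,5\cdot8^r]$ for one $r=r(t)\in R_k$, and (b) gives
$$
\|T^tx-y_k\|\le\varepsilon_{r(t)}+\sum_{r\ne r(t)}\|T^tz_r\| .
$$
The term of index $r$ in the sum is at most $\varepsilon_r$ by (a), and tends to $0$ as $t\to\infty$ by (c). By dominated convergence, $T^tx\to y_k$ along $A(R_k,q_k)$. This set has positive lower density, so $x$ is frequently hypercyclic.

Together with Steps 1–3, this proves Theorem B. ∎

## References

1. F. Bayart and S. Grivaux, *Frequently hypercyclic operators*, Trans. Amer. Math. Soc. 358 (2006), 5083–5117.
2. F. Bayart and É. Matheron, *Dynamics of Linear Operators*, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.
3. F. Bayart and I. Ruzsa, *Difference sets and frequently hypercyclic weighted shifts*, Ergodic Theory Dynam. Systems 35 (2015), 691–709.
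4. A. Bonilla and K.-G. Grosse-Erdmann, *Frequently hypercyclic operators and vectors*, Ergodic Theory Dynam. Systems 27 (2007), 383–404; erratum, 29 (2009), 1993–1994.
5. S. Grivaux and A. López-Martínez, *Recurrence properties for linear dynamical systems: an approach via invariant measures*, J. Math. Pures Appl. 169 (2023), 155–188; arXiv:2203.03027.
6. S. Grivaux and É. Matheron, *Invariant measures for frequently hypercyclic operators*, Adv. Math. 265 (2014); arXiv:1403.4555.
7. S. Grivaux, É. Matheron and Q. Menet, *Linear dynamical systems on Hilbert spaces: typical properties and explicit examples*, Mem. Amer. Math. Soc. 269 (2021).
8. Q. Menet, *Inverse of $\mathcal U$-frequently hypercyclic operators*, J. Funct. Anal. 279 (2020); arXiv:1904.07485.
9. Q. Menet, *Inverse of frequently hypercyclic operators*, J. Inst. Math. Jussieu 21 (2022); arXiv:1910.04452.
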